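\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{imported}[theorem]{Imported Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\Id}{\mathrm I}
\newcommand{\ri}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\cond}{cond}
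\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}

\title{Nonlinear equations need a real spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Iterative methods for a nonlinear equation $F(x)=0$ are usually analyzed through the eigenvalues of the Jacobian. This analysis gives dimension-free convergence rates, but only near a solution. We ask whether those rates, or any dimension-free rates, can be attained globally when the Jacobian at \emph{every} point has eigenvalues in a given set $\cS$ and eigenvector condition number at most $M$.

We answer both questions. For compact $\cS\not\ni0$ meeting the real axis in finitely many nondegenerate intervals, dimension-free complexity is possible for every $M$ if and only if $\cS$ misses the negative or the positive half of the real axis. For example, eigenvalues in $[-2,-1]\cup[1,2]$ with $M$ a universal constant require $\Omega(n)$ queries in dimension $n$, although the corresponding linear systems take $O(1)$ matrix--vector products. For eigenvalues in $[1/\kappa,1]$, the complexity is polynomial in $\kappa$, but the accelerated exponent $1/2$ is unattainable for every $M>1$, and the exponent tends to infinity with $M$. The lower bounds apply to deterministic and coin-flipping algorithms, even if each query reveals the whole Jacobian. They use convex integration to disguise a linear system with complex eigenvalues as a smooth map whose Jacobians have only real ones.
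\end{abstract}

\section{Introduction}

Linearization is the standard way to predict how an iterative solver will behave. Near a solution of $F(x)=0$, the map $F:\R^n\to\R^n$ is almost affine, and the theory of Krylov methods applies to its Jacobian. That theory is precise. For matrices with well-conditioned eigenvectors and eigenvalues in a set $\cS\subset\C$, the optimal convergence rate is the value at zero of the Green's function of $\cS$ \cite{DTT,CEMMU}. In particular, the cost is independent of $n$ whenever $\cS$ does not separate $0$ from $\infty$.

This reasoning guides the design of Jacobian-free Newton--Krylov methods \cite{KK}. In machine learning, Azizian et al.\ \cite{ASMLG} used it to classify smooth games by their \emph{spectral shape} $\cS$ and to derive accelerated algorithms. As they point out, their lower bounds are global, while their upper bounds for nonlinear problems are only local. For convex minimization, Nesterov's method closes the analogous gap: Hessian eigenvalues in $[1/\kappa,1]$ everywhere give the same $\sqrt\kappa$ complexity as for quadratics \cite{Nes}. To our knowledge, it has remained open whether a spectral shape that holds everywhere controls the global complexity of general equations.

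We show that it does not, and we determine which shapes allow a dimension-free guarantee.

\begin{theorem}[Global complexity from Jacobian eigenvalues, informal]
Consider maps whose Jacobians all have eigenvalues in $\cS$ and eigenvector condition number at most $M$.
\begin{enumerate}
\item[(a)] \textbf{Which shapes are tractable.} The complexity is independent of the dimension for every $M$ if and only if $\cS$ misses one of the two real half-lines from the origin.
\item[(b)] \textbf{Which rates survive.} For $\cS=[1/\kappa,1]$, the complexity is polynomial in $\kappa$. The exponent is $1/2$ only when $M=1$, and it is unbounded as $M$ grows.
\end{enumerate}
\end{theorem}

\begin{center}
\fbox{\parbox{0.88\textwidth}{\centering\emph{A linear solver can use any path from $0$ to $\infty$ that avoids the eigenvalues.\\ A globally convergent nonlinear solver needs a path along the real axis.}}}
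\end{center}

\subsection{Problem classes and oracles: Values and derivatives}

Let $\cS\subset\C\setminus\{0\}$ be nonempty and compact, and let $M\ge1$. We write $\cF_n(\cS,M)$ for the class of $C^1$ maps $F:\R^n\to\R^n$ such that, for every $x$,
\[
F'(x)=X\Lambda X^{-1}\quad\text{with $\Lambda$ diagonal, all $\Lambda_{ii}\in\cS$, and }\cond(X)\le M.
\]
The complex matrices $X$ and $\Lambda$ may depend on $x$. Every such map is a bi-Lipschitz bijection, with constants depending only on $\cS$ and $M$ (Fact~\ref{fact:hadamard}). It therefore has a unique, well-conditioned zero. The task is to find $\tilde x$ with
\begin{equation}\label{eq:goal}
\norm{F(\tilde x)}\le\eps\norm{F(0)},\qquad 0<\eps<1.
\end{equation}
As usual in first-order complexity, no bound on the second derivative of $F$ is assumed.

The \emph{value oracle} returns $F(x)$ at a query point $x$. For affine $F$, this amounts to one matrix--vector product (matvec). The \emph{local oracle} returns the germ of $F$ at $x$, which determines the Jacobian and all higher derivatives that exist. Algorithms know $n,\cS,M,\eps$ and compute exactly with real numbers. They may flip coins, meaning that they may use a random seed with countably many possible values, and they must achieve \eqref{eq:goal} with probability at least $2/3$ on every input.

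Let $t_{\rm val}(n,\cS,M,\eps)$ and $t_{\rm loc}(n,\cS,M,\eps)$ be the optimal worst-case numbers of queries, so $t_{\rm loc}\le t_{\rm val}$. Omitting $n$ means taking the supremum over all dimensions. We prove upper bounds on $t_{\rm val}$ and lower bounds on $t_{\rm loc}$; see Table~\ref{tab:summary}.

\begin{table}[t]
\centering\small
\caption{Worst-case number of value queries for fixed $M$ and small fixed $\eps$, up to factors of $\log\kappa$.}\label{tab:summary}
\medskip
\begin{tabular}{@{}lllll@{}}
\toprule
Eigenvalues & Eigenvectors & Affine $F$ & Nonlinear $F$ & Reference\\
\midrule
$[1/\kappa,1]$ & $M=1$ & $\sqrt\kappa$ & $\sqrt\kappa$ & \cite{Nes}\\
$[1/\kappa,1]$ & any $M>1$ & $\sqrt\kappa$ & $\Omega(\kappa^{p})$ for some $p>1/2$; $O(\kappa^{4M})$ & Theorem~\ref{thm:rates}\\
$[1/\kappa,1]$ & $M\ge M_p$ & $\sqrt\kappa$ & $\Omega(\kappa^{p})$ for any given $p$ & Theorem~\ref{thm:rates}\\
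$[-2,-1]\cup[1,2]$ & large constant $M$ & $O(1)$ & $\Omega(n)$ & Theorem~\ref{thm:dichotomy}\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Why the gap must be real: Averaging Jacobians}\label{sec:why}

Suppose that $\lambda\notin\cS$ is real. Then $x\mapsto F(x)-\lambda x$ is another map on $\R^n$ with uniformly invertible Jacobians. Hadamard's theorem turns this infinitesimal information into a bound on finite differences, which an algorithm can use.

Nothing similar holds for nonreal $\lambda$. Consider the matrices
\begin{equation}\label{eq:two}
A(a,b)=\begin{pmatrix}a&-1\\ b&0\end{pmatrix}.
\end{equation}
They have real eigenvalues when $a^2>4b$. The point $(0,1)$ lies in the convex hull of this connected region, and $A(0,1)$ has eigenvalues $\pm\ri$. Since only the first column varies, any loop of these matrices is the Jacobian of a map, traversed as the first coordinate increases. If the loop has mean $A(0,1)$ and is traversed quickly, then this map is uniformly close to a quarter turn. Yet all its Jacobians have real eigenvalues. We shall see that larger blocks can hide any nonreal eigenvalue inside any real interval.

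\subsection{Main result I: The tractable spectral shapes}

\begin{theorem}[Main result I: Dichotomy]\label{thm:dichotomy}
Let $\cS\subset\C\setminus\{0\}$ be nonempty and compact.
\begin{enumerate}
\item[(a)] Suppose $\cS$ contains no negative real number. For $M\ge1$, put $L=M\max_{z\in\cS}|z|$. A deterministic algorithm gives
\[
t_{\rm val}(\cS,M,\eps)\le 3\mathrm e^{4W}\lceil\log_8(1/\eps)\rceil,
\qquad W=M\int_0^{8L}\frac{\mathrm d\lambda}{\dist(-\lambda,\cS)}.
\]
If $\cS$ contains no positive real number, the same holds with $-\cS$ in the definition of $W$.
\item[(b)] Suppose $\cS$ contains an open interval of negative numbers and an open interval of positive numbers. Then there are $M<\infty$ and $c>0$, depending only on $\cS$, such that
\[
t_{\rm loc}(n,\cS,M,1/2)\ge cn-1\quad\text{for every }n.
\]
\end{enumerate}
Consequently, if $\cS\cap\R$ is a finite (possibly empty) union of intervals of positive length, then $t_{\rm val}(\cS,M,\eps)$ is finite for all $M$ and $\eps$ if and only if $\cS$ misses $(-\infty,0)$ or $(0,\infty)$. The same criterion holds for $t_{\rm loc}$.
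\end{theorem}

The hard maps in part (b) are $C^\infty$, and their Jacobians have real eigenvalues. For comparison, the polynomial $(1-2z^2/5)^k$ has modulus at most $(3/5)^k$ on $[-2,-1]\cup[1,2]$. For this shape, GMRES \cite{SS} therefore solves a linear system with any of these Jacobians in $O(\log(2M/\eps))$ steps.

\subsection{Main result II: Positive eigenvalues}

The classical shape $[1/\kappa,1]$ is tractable by part (a). When $M=1$, the Jacobians are symmetric, so $F$ is the gradient of a strongly convex function and $O(\sqrt\kappa\log(2\kappa/\eps))$ values suffice \cite{Nes}. For affine maps and any $M$, Chebyshev iteration takes $O(\sqrt\kappa\log(2M/\eps))$ steps. When the map is nonlinear and $M>1$, the exponent of $\kappa$ changes.

\begin{theorem}[Main result II: Loss of acceleration]\label{thm:rates}
Let $\cS=[1/\kappa,1]$. For every $M\ge1$,
\[
t_{\rm val}(\cS,M,\eps)\le3(1+8M\kappa)^{4M}\lceil\log_8(1/\eps)\rceil.
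\]
Conversely, there is a universal constant $\mathrm c>0$ such that
\begin{equation}\label{eq:rates}
1+t_{\rm loc}(\cS,M,\eps)\gtrsim(\kappa/16)^p\log(\mathrm c/\eps)\qquad\text{for all }\kappa\ge10^4\text{ and }0<\eps<\mathrm c
\end{equation}
in each of the following cases:
\begin{enumerate}
\item[(a)] $M>1$ is arbitrary and $p=\frac12+\frac{M-1}{80M}$;
\item[(b)] $p>1/2$ is arbitrary and $M\ge M_p$, where $M_p<\infty$ depends only on $p$.
\end{enumerate}
\end{theorem}

We do not determine how fast the optimal exponent grows with $M$.

\subsection{Technical overview}

The upper bounds follow from a short continuation argument (Section~\ref{sec:upper}). We solve $F(x)+\lambda x=y$ by three approximate solves at a slightly larger $\lambda$, and recurse along the real axis. The main work is in the lower bounds, which have three steps.

\paragraph{Step 1: Disguising eigenvalues.} In Section~\ref{sec:disguise}, we append a few real eigenvalues to a $2\times2$ block with eigenvalues $z,\bar z$. We write the result as the mean of a loop of matrices with real eigenvalues and rank-one differences. The source of these loops is P\'olya's theorem on positive polynomials. The blocks have bounded size, which keeps $M$ independent of $n$.

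\paragraph{Step 2: From nonlinear solvers to linear solvers.} In Section~\ref{sec:reduction}, we integrate the loops. We then adjust the resulting map so that, on a given finite set, its values are exactly those of a linear system and its derivatives carry almost no information. A nonlinear solver can then be run on the linear system.

\paragraph{Step 3: Hard linear systems.} In Section~\ref{sec:linear}, we choose the hidden eigenvalues. If $\cS$ has intervals of both signs, they can surround the origin. If $\cS=[1/\kappa,1]$, they can fill an annular sector, for which Chen et al.\ \cite{CEMMU} determined the matvec complexity.

\subsection{Related work}

The closest works are the local theory of spectral shapes \cite{ASMLG} and the linear complexity bounds in \cite{DEM,CEMMU}. Global guarantees for nonlinear equations typically assume monotonicity or a quantitative relaxation, such as $\rho$-cohypomonotonicity of an $L$-Lipschitz map with $\rho<1/L$ \cite{AKW}. Our classes do not satisfy such conditions when $M$ is large. Lower bounds for smooth nonlinear systems, built from zero-chains, appear in \cite{YG}.

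The shifts $F(x)+\lambda x$ are a classical tool. Kovalev and Onninen \cite{KO} use them to prove that certain maps without negative Jacobian eigenvalues are invertible. Our algorithm is a variant of parameter continuation by nested contractions, which Gaponenko \cite{Gap} developed for monotone Lipschitz operators.

The technique of integrating fast loops is Gromov's convex integration \cite{Gro}; see \cite{MS} for its use in differential inclusions. Choosing the input to match an algorithm's queries goes back to Nemirovski and Yudin \cite{NY}, and local modifications around the queries appear in lower bounds for nonsmooth optimization \cite{JKLSZ}. We are not aware of an earlier use of convex integration in oracle complexity.

\section{Preliminaries}

Norms are Euclidean or spectral, and $\cond(X)=\norm X\norm{X^{-1}}$. The symbol $\oplus$ denotes a block diagonal sum, and $\gtrsim$ hides a universal positive constant. Smooth means $C^\infty$. Algorithms are measurable, and an algorithm with a query budget stops within that budget on every sequence of answers. For $z=x+\ri y$, define
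\[
R(z)=\begin{pmatrix}x&-y\\y&x\end{pmatrix}.
\]
A normal matrix in $\C^{N\times N}$ with eigenvalues $z_1,\dots,z_N$, viewed as a real map on $\R^{2N}$, is orthogonally similar to $R(z_1)\oplus\dots\oplus R(z_N)$. We use two classical results.

\begin{fact}[Hadamard {\cite[Thm.~5.3.10]{OR}}]\label{fact:hadamard}
If $G:\R^n\to\R^n$ is $C^1$ and $\norm{G'(x)^{-1}}\le1/\delta$ for all $x$, then $G$ is a diffeomorphism onto $\R^n$. In particular, $\norm{G(x)-G(y)}\ge\delta\norm{x-y}$ for all $x,y$.
\end{fact}

\begin{fact}[P\'olya {\cite[Thm.~56]{HLP}}]\label{fact:polya}
If a real homogeneous polynomial $Q(a,b)$ is positive whenever $a,b\ge0$ and $a+b>0$, then every coefficient of the form $(a+b)^\ell Q(a,b)$ is positive for all large $\ell$.
\end{fact}

\section{Continuation: Upper bounds from a real gap}\label{sec:upper}

In this section we prove the upper bounds in both main theorems.

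\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}(a)]
Replacing $F$ by $-F$ if needed, assume that $\cS$ contains no negative number. The map $F$ is $L$-Lipschitz. The function $\delta(\lambda)=\dist(-\lambda,\cS)/M$ is positive and $1$-Lipschitz on $[0,\infty)$, and $\norm{(F'(x)+\lambda\Id)^{-1}}\le1/\delta(\lambda)$. Define
\[
\lambda_0=8L,\qquad \lambda_{k+1}=\max\{0,\lambda_k-\delta(\lambda_k)/3\},\qquad G_k(x)=F(x)+\lambda_kx,
\]
stopping at the first index $m$ with $\lambda_m=0$. We construct procedures $T_k(x,y)$ that use $3^k$ values of $F$ and satisfy
\begin{equation}\label{eq:contract}
\norm{G_k(T_k(x,y))-y}\le\tfrac18\norm{G_k(x)-y}\quad\text{for all }x,y.
\end{equation}

Let $T_0(x,y)=x^+=x-(G_0(x)-y)/\lambda_0$. Then $G_0(x^+)-y=F(x^+)-F(x)$, so \eqref{eq:contract} holds for $k=0$.

Given $T_k$, put $h=\lambda_k-\lambda_{k+1}$ and consider the step $x^+=T_k(x,y+hx)$. Write
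\[
r=G_{k+1}(x)-y=G_k(x)-(y+hx),\qquad e=G_k(x^+)-(y+hx).
\]
By induction, $\norm e\le\norm r/8$. Since $G_k(x^+)-G_k(x)=e-r$, Fact~\ref{fact:hadamard} gives $\norm{x^+-x}\le9\norm r/(8\delta(\lambda_k))$. As $h\le\delta(\lambda_k)/3$,
\[
\norm{G_{k+1}(x^+)-y}=\norm{e-h(x^+-x)}\le\left(\tfrac18+\tfrac38\right)\norm r=\tfrac12\norm r.
\]
Three consecutive steps define $T_{k+1}$ and establish \eqref{eq:contract}.

It remains to count levels. Every decrement except possibly the last equals $\delta(\lambda_k)/3$, and for such a decrement
\[
\int_{\lambda_{k+1}}^{\lambda_k}\frac{\mathrm d\lambda}{\delta(\lambda)}\ge\int_0^{\delta(\lambda_k)/3}\frac{\mathrm ds}{\delta(\lambda_k)+s}=\log\frac43.
\]
Hence $m\le1+W/\log(4/3)$. Since $(4/3)^4>3$, we have $3^m\le3\mathrm e^{4W}$. Starting from $0$ and applying $x\mapsto T_m(x,0)$ a total of $\lceil\log_8(1/\eps)\rceil$ times achieves \eqref{eq:goal}.
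\end{proof}

For $\cS=[1/\kappa,1]$, we have $W=M\log(1+8M\kappa)$. This is the upper bound in Theorem~\ref{thm:rates}.

\section{Convex integration: Disguising complex eigenvalues}\label{sec:disguise}

For an open set $\cI\subseteq\R$ and $M\in(1,\infty]$, let $\cG_m(\cI,M)$ be the set of matrices $X\Lambda X^{-1}$, where $X\in\R^{m\times m}$ has $\cond(X)<M$ and $\Lambda$ is diagonal with \emph{distinct} entries in $\cI$. This set is open in $\R^{m\times m}$. Indeed, under small real perturbations, simple real eigenvalues stay real and their eigenvectors move continuously.

\begin{definition}[Disguises and admissible matrices]
An \emph{$(\cI,M)$-disguise} of $B\in\R^{m\times m}$ consists of a vector $w\in\R^m$ and a smooth $1$-periodic function $u:\R\to\R^m$ such that
\[
B+u'(s)w^\top\in\cG_m(\cI,M)\quad\text{for all }s.
\]
A matrix is \emph{$(\cI,M)$-admissible} if it is orthogonally similar to a direct sum of matrices that have $(\cI,M)$-disguises.
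\end{definition}

Direct sums of admissible matrices are admissible. So is every diagonal matrix with entries in $\cI$, using blocks of size one and $u=0$. Enlarging $\cI$ or $M$ preserves admissibility. The goal of this section is the following result.

\begin{theorem}[Only real eigenvalues resist disguise]\label{thm:disguise}
Let $\cI\subseteq\R$ be nonempty and open, and let $\cK\subset\C$ be compact with $\cK\cap\R\subseteq\cI$. There are $M<\infty$ and a diagonal matrix $J$ with entries in $\cI$ such that $R(z)\oplus J$ is $(\cI,M)$-admissible for every $z\in\cK$.
\end{theorem}

\subsection{Loops with a prescribed mean}

We obtain disguises from the basic lemma of convex integration \cite{Gro}, whose short proof we include.

\begin{lemma}[Loop lemma]\label{lem:loop}
Let $\cU\subseteq\R^m$ be open and connected with $0\in\conv\cU$. If $B+vw^\top\in\cG_m(\cI,M)$ for all $v\in\cU$, then $B$ has an $(\cI,M)$-disguise.
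\end{lemma}

\begin{proof}
Fix $v_0\in\cU$. Consider smooth curves $\gamma:[0,1]\to\cU$ that equal $v_0$ near both endpoints, and let $\mathcal V$ be the set of their means. Concatenating two curves with any division of time shows that $\mathcal V$ is convex. Adding a bump function times a small vector shows that $\mathcal V$ is open. A curve can spend nearly all its time at any given point of $\cU$, so $\cU\subseteq\overline{\mathcal V}$.

An open convex set is the interior of its closure. Thus $\mathcal V$ contains the open set $\conv\cU$, and some $\gamma$ has mean zero. Extend it periodically and take $u(s)=\int_0^s\gamma$.
\end{proof}

\subsection{Eigenvalues near the real axis}

The example from Section~\ref{sec:why} works with eigenvectors arbitrarily close to orthogonal.

\begin{lemma}[Blocks of size two]\label{lem:small}
Let $1<M<\infty$ and $T=1+4M^2/(M^2-1)$. If $[x-T|y|,x+T|y|]\subseteq\cI$, then $R(x+\ri y)$ is $(\cI,M)$-admissible.
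\end{lemma}

\begin{proof}
The case $y=0$ is immediate. Otherwise, since $R(x+\ri y)=x\Id+yR(\ri)$, it suffices to find a $((-T,T),M)$-disguise of $R(\ri)$.

Up to adding a multiple of $\Id$, every real $2\times2$ matrix is orthogonally similar to
\[
\begin{pmatrix}0&\sigma+\nu\\ \sigma-\nu&0\end{pmatrix},
\]
where $\sigma$ is the norm of its traceless symmetric part and $\nu$ is the norm of its skew part. If $\sigma>\nu$, the eigenvalues are real and distinct, and a diagonal similarity of condition number $\sqrt{(\sigma+\nu)/(\sigma-\nu)}$ makes this matrix symmetric. For $A(a,b)$ in \eqref{eq:two}, we have $2\sigma=\sqrt{a^2+(b-1)^2}$ and $2\nu=|b+1|$.

Put $a_0=T-1$, and let $(a,b)$ follow the polygonal path
\[
(-a_0,1)\to(-a_0,-1)\to(a_0,-1)\to(a_0,1).
\]
On the middle segment, $\nu=0<\sigma$. On the other two, $\nu\le1$ and $\sigma\ge a_0/2>(M^2+1)/(M^2-1)$, so $(\sigma+\nu)/(\sigma-\nu)<M^2$. The eigenvalues solve $\lambda^2-a\lambda+b=0$, so $|\lambda|<a_0+1=T$.

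The path therefore lies in one component of the open set $\{(a,b):A(a,b)\in\cG_2((-T,T),M)\}$. Its endpoints have midpoint $(0,1)$, and $A(0,1)=R(\ri)$. Apply Lemma~\ref{lem:loop} with $w=e_1$ and $v=(a,b-1)$.
\end{proof}

\subsection{Arbitrary nonreal eigenvalues}

To reach the rest of the plane, we average real-rooted polynomials of higher degree.

\begin{lemma}[Companion blocks]\label{lem:companion}
Let $\cI=(\alpha,\beta)$ be a bounded nonempty interval and let $z\notin\R$. There are $M<\infty$ and a diagonal matrix $J$ with entries in $\cI$ such that $R(z)\oplus J$ has an $(\cI,M)$-disguise.
\end{lemma}

\begin{proof}
Let $\cR_m$ be the set of monic polynomials of degree $m$ with $m$ distinct roots in $\cI$. It is open among real monic polynomials. It is also connected, being a continuous image of the convex set of increasing root sequences.

The polynomials $(\lambda-\alpha)^k(\lambda-\beta)^{m-k}$, for $0\le k\le m$, lie in $\overline{\cR_m}$ and form a basis of the polynomials of degree at most $m$. The coordinates of a monic polynomial in this basis sum to one. The monic polynomials with positive coordinates thus form an open subset of $\overline{\conv\cR_m}$. Since $\conv\cR_m$ is open and convex, they belong to $\conv\cR_m$.

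Write $q(\lambda)=(\lambda-z)(\lambda-\bar z)$ as $Q(\lambda-\alpha,\lambda-\beta)$ for a real quadratic form $Q$. We have $Q(1,1)=1$, and $q>0$ on $\R$. Every line through the origin in $\R^2$ contains $(1,1)$ or a point $(\lambda-\alpha,\lambda-\beta)$, so $Q$ is positive definite. By Fact~\ref{fact:polya}, for some $\ell$ the polynomial
\[
q(\lambda)\Bigl(\lambda-\frac{\alpha+\beta}2\Bigr)^\ell
\]
has positive coordinates in degree $m=\ell+2$. This remains true when the second factor is replaced by a nearby $j\in\cR_\ell$. Hence $qj\in\conv\cR_m$.

Let $C(f)$ be the companion matrix of a monic polynomial $f$, with the negated coefficients in its last column. Then $C(f)=C(qj)+ve_m^\top$, where $v$ is the coefficient vector of $qj-f$, and $C(f)\in\cG_m(\cI,\infty)$ for all $f\in\cR_m$. By Lemma~\ref{lem:loop}, $C(qj)$ has an $(\cI,\infty)$-disguise $(w,u)$.

Let $J$ have the roots of $j$ on its diagonal. Since $qj$ has distinct roots, $R(z)\oplus J=YC(qj)Y^{-1}$ for a real matrix $Y$. The pair $(Y^{-\top}w,Yu)$ is an $(\cI,\infty)$-disguise of this matrix. Its loop is compact, so it lies in one of the increasing open sets $\cG_m(\cI,M)$ with $M<\infty$.
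\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disguise}]
Each $z_0\in\cK$ has a neighborhood on which a single pair $(M,J)$ works. For real $z_0$, use Lemma~\ref{lem:small} with $M=2$ and $J$ empty. For nonreal $z_0$, use Lemma~\ref{lem:companion} on a subinterval of $\cI$. The loop is a compact subset of an open set, so the same disguise works for all nearby $z$.

Cover $\cK$ by finitely many such neighborhoods. Take the largest of their constants $M$, and let $J$ be the direct sum of their diagonal matrices. For each $z\in\cK$, the matrix $R(z)$ together with one summand is admissible. The other summands are admissible on their own.
\end{proof}

\section{Reduction: From nonlinear solvers to linear solvers}\label{sec:reduction}

In this section, $\cI=\cI_-\cup\cI_+\subseteq\cS$, where $\cI_-\subset(-\infty,0)$ and $\cI_+\subset(0,\infty)$ are open intervals and only $\cI_-$ may be empty. For $0\le k\le n$, fix an $n\times n$ diagonal matrix $D_k$ with strictly increasing entries, the first $k$ in $\cI_-$ and the others in $\cI_+$. If $\cI_-$ is empty, only $k=0$ is used.

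\subsection{Interpolating a linear system}

We first show that an admissible matrix can be imitated exactly on any finite set.

\begin{proposition}[Exact interpolation]\label{prop:interpolate}
Let $B\in\R^{n\times n}$ be $(\cI,M)$-admissible with $M<\infty$. There is an index $k$ such that, for every $b\in\R^n$ and finite $\cP\subset\R^n$, some smooth $F\in\cF_n(\cS,M)$ satisfies
\begin{equation}\label{eq:germ}
F(x)=Bp-b+D_k(x-p)\quad\text{for $x$ near $p$, for every }p\in\cP.
\end{equation}
\end{proposition}

\begin{proof}
Write $B=U(\bigoplus_iB_i)U^\top$, where $U$ is orthogonal and $B_i\in\R^{m_i\times m_i}$ has the disguise $(w_i,u_i)$. Since $0\notin\cI$, the number of negative eigenvalues of $B_i+u_i'(s)w_i^\top$ does not depend on $s$. Let $k$ be the sum of these numbers.

\textbf{Matching the values.}
Let $\cP_i$ be the set of $i$th block components of the points $U^\top p$ with $p\in\cP$. For $q\in\cP_i$, choose smooth functions $\varphi_q$ with disjoint compact supports and $\varphi_q=1$ near $q$. Define
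\[
f_i(y)=B_iy+\eta u_i(w_i^\top y/\eta)+\sum_{q\in\cP_i}\varphi_q(y)\bigl[\tau_i(y-q)-\eta u_i(w_i^\top q/\eta)\bigr].
\]
Then $f_i(q)=B_iq$ on $\cP_i$. Uniformly in $y$,
\[
f_i'(y)=B_i+u_i'(w_i^\top y/\eta)w_i^\top+O(\eta+|\tau_i|),
\]
and at $q\in\cP_i$ the error term is exactly $\tau_i\Id$. The loops are compact, so $f_i'(y)\in\cG_{m_i}(\cI,M)$ everywhere once $\eta>0$ and $\tau_i\in\R$ are small. Fix such an $\eta$. Then choose the small numbers $\tau_i$ generically, so that at each point of $\cP$ no two blocks share an eigenvalue.

Let $F_1(x)=U(\bigoplus_if_i)(U^\top x)-b$. Scale the eigenvector matrix of each block to have smallest singular value one. The direct sum of these matrices then has condition number less than $M$, so $F_1\in\cF_n(\cS,M)$. For $p\in\cP$, we have $F_1(p)=Bp-b$, and $F_1'(p)$ lies in $\cG_n(\cI,M)$ and has $k$ negative eigenvalues.

\textbf{Connecting the Jacobian to $D_k$.}
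Fix $p\in\cP$, and write $F_1'(p)=X\Lambda X^{-1}$ with $\Lambda$ increasing and $\cond(X)<M$. After changing the sign of a column, assume $\det X>0$. Take the polar decomposition $X=QH$. Deform $H$ to $\Id$ through its powers $H^s$, $0\le s\le1$, then deform $Q$ to $\Id$ through rotations, and finally deform $\Lambda$ linearly to $D_k$. The resulting path stays in $\cG_n(\cI,M)$. Since this set is open, there is a smooth path $Z:\R\to\cG_n(\cI,M)$ with $Z(s)=F_1'(p)$ for $s\ge0$ and $Z(s)=D_k$ for $s\le-1$.

\textbf{Matching the derivatives.}
We traverse this path slowly on a logarithmic scale. Write $F_1(p+h)=F_1(p)+F_1'(p)h+E(h)$, so that $E(h)=O(\norm h^2)$ and $E'(h)=O(\norm h)$. Let $\psi$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. For $r,\mu>0$, set $F(p)=F_1(p)$ and
\[
F(p+h)=F_1(p)+Z\bigl(\mu\log(\norm h/r)\bigr)h+\psi(\norm h/r)E(h)\qquad(h\ne0).
\]
This equals $F_1(p+h)$ for $\norm h\ge2r$, and it satisfies \eqref{eq:germ} for $\norm h\le r\mathrm e^{-1/\mu}$. In particular, it is smooth. For $r\le\norm h\le2r$, its Jacobian is $F_1'(p)+O(r)$. For $0<\norm h\le r$, its Jacobian is
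\[
Z(s)+\mu Z'(s)\frac{hh^\top}{\norm h^2}=Z(s)+O(\mu),\qquad s=\mu\log(\norm h/r).
\]
The image of $Z$ is compact, so both lie in $\cG_n(\cI,M)$ for small $r$ and $\mu$. Make this modification in disjoint balls around the points of $\cP$.
\end{proof}

\subsection{Simulating the oracle}

The germ \eqref{eq:germ} can be computed from one matvec and the integer $k$. This gives the reduction.

\begin{theorem}[Nonlinear solvers solve hidden linear systems]\label{thm:reduction}
Let $\cK\subset\C$ and $J\in\R^{\ell\times\ell}$ be such that $R(z)\oplus J$ is $(\cI,M)$-admissible for all $z\in\cK$. Let $n\ge(\ell+2)N$ and $t=t_{\rm loc}(n,\cS,M,\eps)<\infty$. There are at most $n+1$ randomized algorithms, each using at most $t$ products $x\mapsto Ax$, with the following property. For every normal $A\in\C^{N\times N}$ with eigenvalues in $\cK$ and every $b\in\C^N$, at least one of them returns $x$ with $\norm{Ax-b}\le\eps\norm b$ with probability at least $2/3$. If $\cI_-$ is empty, a single algorithm suffices.
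\end{theorem}

\begin{proof}
View $A$ as a real matrix of size $2N$. Append $N$ copies of $J$ and then fixed diagonal entries from $\cI$ to obtain an $n\times n$ matrix $B$, which is $(\cI,M)$-admissible. Pad $b$ with zeros to obtain $\hat b\in\R^n$.

Algorithm $k$ runs an optimal local solver. It answers each query $p$ with the germ of $x\mapsto Bp-\hat b+D_k(x-p)$, at the cost of one product with $A$. It returns the first $2N$ coordinates of the solver's output.

Fix $A$ and $b$, and take the index $k$ from Proposition~\ref{prop:interpolate}. Given $\zeta>0$, choose a finite set of seeds of total probability at least $1-\zeta$. Let $\cP$ consist of $0$ and all queries and outputs of the simulated solver on these seeds. Proposition~\ref{prop:interpolate} provides $F\in\cF_n(\cS,M)$ with exactly the simulated germs on $\cP$. By induction on the queries, the solver's run on $F$ coincides with the simulated run for each chosen seed. For its output $\tilde x$ and the returned vector $x$,
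\[
\norm{Ax-b}\le\norm{B\tilde x-\hat b}=\norm{F(\tilde x)}\qquad\text{and}\qquad\norm{F(0)}=\norm b.
\]
Thus algorithm $k$ succeeds with probability at least $2/3-\zeta$. Since $k$ does not depend on $\zeta$, we may let $\zeta\to0$.
\end{proof}

\begin{remark}[The source of randomness]
The proof uses the countability of the seeds. It does not cover algorithms that both sample exact real numbers from a continuous distribution and receive exact answers. Arbitrary randomness is covered if the value oracle may err by any fixed positive amount. Indeed, with $\cP$ empty, the map $F_1$ is uniformly within $O(\eta)$ of $x\mapsto Bx-\hat b$. The oracle can therefore return the affine values, and the reduction follows on letting $\eta\to0$.
\end{remark}

\section{Matrix--vector lower bounds: Completing the proofs}\label{sec:linear}

\subsection{Intervals of both signs}

Here the hidden matrix is a polynomial in a Haar-random unitary matrix. The probabilistic step adapts the hidden Haar argument of Derezi\'nski, Epperly, and Meyer \cite{DEM}.

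\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}(b)]
Let $\cI_-,\cI_+\subseteq\cS$ be the two intervals, and choose $-\alpha\in\cI_-$ and $\beta\in\cI_+$. The function
\[
\phi(w)=\frac{2\alpha\beta w}{(\alpha+\beta)-(\beta-\alpha)w}
\]
is analytic on a neighborhood of the closed unit disk. On the unit circle it is real only at $w=\pm1$, where its values are $\beta$ and $-\alpha$. Let $f$ be its Taylor polynomial of order $d$ at zero, and let $\cK$ be the image of the unit circle under $f$. By uniform convergence, we can fix $d$ so that $\cK\cap\R\subseteq\cI_-\cup\cI_+$. Note that $f(0)=0$.

Theorem~\ref{thm:disguise} provides $M$ and $J\in\R^{\ell\times\ell}$ for this set $\cK$. Assume $n\ge\ell+2$, put $N=\lfloor n/(\ell+2)\rfloor$, and suppose $t=t_{\rm loc}(n,\cS,M,1/2)$ is finite. Run the algorithms from Theorem~\ref{thm:reduction} on $A=f(Q)$ and $b=e_1$, where $Q\in\C^{N\times N}$ is Haar unitary.

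Consider one of these algorithms, with output $x$. Running it and then computing $Ax$ takes at most $\tau=d(t+1)$ products with $Q$. Because $f(0)=0$, the vector $Ax$ lies in the span of the results of these products. Suppose $\tau\le N/4$. By orthogonalizing the queries and adding more if needed, we may assume there are exactly $\tau$ orthonormal queries. Given the past, each answer is uniform on the unit sphere orthogonal to the earlier answers. Their span is therefore a uniformly random $\tau$-dimensional subspace of $\C^N$.

The squared norm of the projection of $b$ onto this subspace has the $\mathrm{Beta}(\tau,N-\tau)$ distribution. Its mean is $\tau/N\le1/4$, and its variance is at most $\tau/N^2$. If $\norm{Ax-b}\le1/2$, this squared norm is at least $3/4$. By Chebyshev's inequality, the algorithm succeeds with probability at most $4\tau/N^2$.

For every $Q$, the success probabilities of the algorithms sum to at least $2/3$. Averaging over $Q$ gives $2/3\le4(n+1)\tau/N^2$. Whether or not $\tau\le N/4$, we conclude that
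\[
d(t+1)\ge\min\left\{\frac N4,\frac{N^2}{6(n+1)}\right\}.
\]
Since $d$ and $\ell$ depend only on $\cS$, this gives $t\ge cn-1$. Decreasing $c$ covers $n<\ell+2$.
\end{proof}

\subsection{Positive eigenvalues}

For the second main result, we use the linear lower bound for annular sectors. It rests on an extremal length estimate for the Green's function and a Krylov simulation argument. We need only the following slightly weakened form.

\begin{imported}[Angular eigenvalue gaps {\cite[Secs.~1.3, 5 and 6]{CEMMU}}]\label{imp:angle}
There is a universal $\mathrm c\in(0,1)$ such that the following holds for $\kappa'\ge600$, $\theta\in(0,2\pi]$, and $0<\eps<\mathrm c$. Suppose a randomized algorithm uses at most $t$ products $x\mapsto Ax$ and achieves $\norm{Ax-b}\le\eps\norm b$ with probability at least $2/3$, for every $b$ and every complex normal matrix $A$, of any size, with eigenvalues in
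\[
\{z:1/\kappa'\le|z|\le1,\ |\arg z|\le\pi-\theta/2\}.
\]
Then $1+t\gtrsim(\kappa')^{\pi/\theta}\log(\mathrm c/\eps)$.
\end{imported}

To keep $M$ independent of $\kappa$, we disguise the eigenvalues at one scale and then rescale.

\begin{proof}[Proof of Theorem~\ref{thm:rates} (lower bounds)]
For $\omega\in(0,\pi)$, put
\[
\cK_0=\{z:1\le|z|\le2,\ |\arg z|\le\omega\},\qquad\cI_0=(1/4,4).
\]
Call $(\omega,M)$ \emph{feasible} if there is a diagonal matrix $J_0$, possibly empty, with entries in $\cI_0$ such that $R(z)\oplus J_0$ is $(\cI_0,M)$-admissible for all $z\in\cK_0$.

We claim that feasibility implies \eqref{eq:rates} with $p=\pi/(2\pi-2\omega)$. Let $\rho$ range over the numbers $2^j\cdot4/\kappa$ in $[4/\kappa,1/4]$. The sets $\rho\cK_0$ cover
\[
\cK=\{z:4/\kappa\le|z|\le1/4,\ |\arg z|\le\omega\},
\]
and each interval $\rho\cI_0$ lies in $\cI=(1/\kappa,1)$. Scaling a matrix does not change its eigenvectors. Hence, with $J=\bigoplus_\rho\rho J_0$, the matrix $R(z)\oplus J$ is $(\cI,M)$-admissible for every $z\in\cK$. Apply Theorem~\ref{thm:reduction} with $\cI_-$ empty, for every $N$. After multiplying the matrices by $4$, Imported Theorem~\ref{imp:angle} with $\kappa'=\kappa/16$ and $\theta=2\pi-2\omega$ proves the claim.

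\textbf{Part (a).} Take $T$ from Lemma~\ref{lem:small} and $\omega=\arctan(1/(2T))$. For $x+\ri y\in\cK_0$, we have $1/2<x\le2$ and $T|y|\le x/2$, so $[x-T|y|,x+T|y|]\subset\cI_0$. Thus $(\omega,M)$ is feasible with $J_0$ empty. Since $T\le5M/(M-1)$ and $\arctan s\ge\pi s/4$ on $[0,1]$,
\[
\frac{\pi}{2\pi-2\omega}\ge\frac12+\frac{\omega}{2\pi}\ge\frac12+\frac1{16T}\ge\frac12+\frac{M-1}{80M}.
\]

\textbf{Part (b).} Take $\omega=\pi-\pi/(2p)$. Then $\cK_0\cap\R=[1,2]\subset\cI_0$. By Theorem~\ref{thm:disguise}, there is $M_p<\infty$ such that $(\omega,M)$ is feasible for all $M\ge M_p$.
\end{proof}

\section*{AI methodology}

The results and text of this paper were produced by an AI model. The proofs have not been independently checked.

\end{document}
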